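\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The threshold for coverings of discrete boxes by non-parallel faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the geometric form of the minimum modulus problem of Erd\H{o}s:
can a box with sides $q_1,\dots,q_n$ be covered by pairwise non-parallel
faces, each of which fixes a coordinate with a large index? Balister,
Bollob\'as, Morris, Sahasrabudhe and Tiba proved that this is impossible if
$\liminf q_i/i>3$, and that it is possible for some sequence with
$\liminf q_i/i=1$. We close this gap. The threshold is the root
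$c_0=1.742\dots$ of the equation $2^{c/(c-1)}=1+c^2/(c-1)$.
\end{abstract}

MSC 05B40, 11B25, 05C15, 05D40

\section{Introduction}

Let $q_1,q_2,\dots$ be integers, $q_i\geq 2$, and let
$Q^n=[q_1]\times\dots\times[q_n]$, where $[q]=\{1,\dots,q\}$. A face of the
box $Q^n$ is obtained by fixing the values of some coordinates. We write it as
a tuple $a$ with $a_i\in[q_i]\cup\{*\}$ and call $F(a)=\{i: a_i\neq *\}$ its
support. Faces with the same support are called parallel. We say that the
sequence $(q_i)$ is \emph{coverable} if for every $C$ some box $Q^n$ has a
covering by pairwise non-parallel faces in which no support is contained in
$[C]$. A covering of a box induces a covering of every smaller box, so a
coverable sequence remains coverable when its terms are decreased.

If $(q_i)$ is the sequence of primes then, by the Chinese remainder theorem,
faces are residue classes with square-free moduli, and non-parallel faces have
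distinct moduli. Thus the square-free case of the minimum modulus problem of
Erd\H{o}s asks whether the primes are coverable. Hough \cite{H} proved that
they are not. Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba \cite{BBMST}
(see also \cite{BBMST2}; faces are called hyperplanes there) showed that this
follows from the growth of the primes alone: no sequence with
$\liminf q_i/i>3$ is coverable. They also constructed a coverable sequence with
$\liminf q_i/i=1$. As far as we know, these are the best bounds so far.

For $c>1$ put $t=c/(c-1)$. The function $(2^t-1)/t-c$ decreases in $c$, tends
to infinity as $c\to1$ and is negative at $c=2$. Denote its zero by
$c_0=1.742\dots$. Our main result is that $c_0$ is the exact threshold. Every
sequence with $\limsup q_i/i<c_0$ is coverable (Theorem \ref{th1}), and no
sequence with $\liminf q_i/i>c_0$ is coverable (Theorem \ref{th2}).

The construction in Section 2 resembles one that Potapov \cite{P} used
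for splittings of the Boolean hypercube: a set of faces is divided into parts
without parallel faces, and different parts are tied to different symbols of a
coordinate. A recursion similar to our Proposition \ref{p1} is used by Balister
and Walker Mackay \cite{BW} for multiple coverings. Sections 3 and 4 show that
the construction cannot be improved. There we borrow the table of spare random
values from Moser and Tardos \cite{MT}, the separate treatment of endangered
variables from Beck \cite{B}, the control of a polynomial through its links
from Kim and Vu \cite{KV}, and the greedy removal of large links from Kupavskii
and Zakharov \cite{KZ}. Apart from standard martingale inequalities, the proofs
are self-contained. Section 5 restates the result for colorings of hypergraphs.

\section{Coverings of a box}

Let $X\subseteq Q^i$. A \emph{$\mu$-system} for $X$ is a collection of $\mu$
sets of faces of $Q^i$, called layers, such that every layer covers $X$ and no
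two faces of the whole collection are parallel.

\begin{proposition}\label{p1}
If $X\subseteq Q^{i-1}$ has a $\mu$-system then $X\times[q_i]$ has a
$(\mu+\lfloor\mu/q_i\rfloor)$-system. In $\lfloor\mu/q_i\rfloor$ of its layers
all supports contain $i$.
\end{proposition}
Proof. Appending $*$ to all faces gives $\mu$ layers. Next choose
$\lfloor\mu/q_i\rfloor$ disjoint groups of $q_i$ old layers. In every group
append the symbol $v$ to the faces of the $v$th layer, $v\in[q_i]$. Each group
becomes a new layer. An old face is used once with $*$ and at most once with a
symbol, so no two of the new faces are parallel. $\square$

\medskip
For $a\in Q^N$ let $X(a)$ be the set of all $x\in Q^N$ that agree with $a$ in
at least $d$ of the coordinates $C+1,\dots,N$.

\begin{proposition}\label{p2}
If $N\geq3$ and $1\leq\mu\leq 2^d/(2d\ln N)$ then $X(a)$ has a $\mu$-system in
which all supports are disjoint from $[C]$.
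\end{proposition}
Proof. For each $S\subseteq\{C+1,\dots,N\}$ take the face with support $S$ that
contains $a$, and put it into a random layer. The probability that some layer
receives no subset of some $d$-element set is at most
$N^d\mu e^{-2^d/\mu}\leq N^d2^dN^{-2d}<1$. If this does not happen, every layer
covers $X(a)$. $\square$

\begin{theorem}\label{th1}
If $\limsup q_i/i<c_0$ then $(q_i)$ is coverable. Moreover, all supports can be
chosen nonempty and disjoint from $[C]$.
\end{theorem}
Proof. Increasing $C$ and the $q_i$, we may assume that $q_i=\lceil ci\rceil$
for $i>C$, where $1<c<c_0$. Put $t=c/(c-1)$, $\lambda=2^t$ and
$I=(\lambda\ln\lambda-\lambda+1)/c$. Since $\lambda-1>ct$, we have
$I/t<(\lambda\ln2)/c-1$. Choose $\delta>0$ such that
\begin{equation}\label{e1}
(\lambda\ln 2)/c>1+(I+\delta)/t+2\delta .
\end{equation}
Let $N$ be large, $d=\lceil(\lambda/c)\ln N\rceil$ and
$n=\lceil N^{1+I+\delta}\rceil$.

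Put $L=\sum_{C<i\leq N}1/q_i=(\ln N)/c+O(1)$. Any $d$ terms of this sum add up
to $O(\ln d)$. Hence for a fixed $x\in Q^N$ and a random $a\in Q^N$
$$\Pr(x\in X(a))\geq\frac{(L-O(\ln d))^d}{d!}
\prod_{C<i\leq N}\Bigl(1-\frac1{q_i}\Bigr)=N^{-I+o(1)}.$$
Take independent random vertices $a^k\in Q^N$, $n<k\leq2n$. The probability
that the sets $X(a^k)$ fail to cover $Q^N$ is at most
$|Q^N|\exp(-N^{1+\delta-o(1)})<1$. Fix a choice for which they cover $Q^N$.

Fix $k$. By Proposition \ref{p2} and (\ref{e1}), the set $X(a^k)$ has a
$\mu_N$-system with $\mu_N\geq N^{2\delta}n(N/n)^{1/c}$. Apply Proposition
\ref{p1} to the coordinates $i=N+1,\dots,n$, which gives
$\mu_i=\mu_{i-1}+\lfloor\mu_{i-1}/q_i\rfloor$. We have $\mu_N\geq N^\delta N$,
and if $\mu_j\geq N^\delta j$ for $N\leq j<i$ then
$$\mu_i\geq\mu_N\prod_{N\leq j<i}\Bigl(1+\frac1{q_{j+1}}-\frac1{N^\delta j}\Bigr)
\geq\frac{\mu_N}2\Bigl(\frac iN\Bigr)^{1/c}
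\geq N^\delta n\Bigl(\frac in\Bigr)^{1/c}\geq N^\delta i .$$
By induction, $\mu_n\geq N^\delta n\geq q_k$. Append $*$ in the coordinates
$n+1,\dots,k-1$, apply Proposition \ref{p1} to the coordinate $k$, keep one
layer in which all supports contain $k$, and append $*$ in the remaining
coordinates. We obtain non-parallel faces of $Q^{2n}$ that cover all vertices
beginning with an element of $X(a^k)$. The greatest element of each of their
supports is $k$. Consequently, the union of these layers over all $k$ is the
required covering. $\square$

\section{Exposure of random patterns}

Let $V$ be a finite set of \emph{cells} and let $y_u$, $u\in V$, be independent
random variables, where $y_u$ is uniform on $[q_u]$. An \emph{entry} is a pair
$(u,v)$ with $v\in[q_u]$. A \emph{pattern} $A$ is a set of entries with
different cells, and its support $F(A)$ is the set of these cells. The pattern
\emph{occurs} if $y_u=v$ for all $(u,v)\in A$. The \emph{weight} of a set $S$
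of cells is $P(S)=\prod_{u\in S}q_u^{-1}$, and $P(A)=P(F(A))$.

An \emph{exposure} is a procedure that reveals the values $y_u$ one by one. Its
choices may depend on the values revealed so far and on additional randomness
independent of all $y_u$. Cells not yet revealed are \emph{hidden}. A
\emph{family} $\cF$ is a finite multiset of patterns. During an exposure we
keep it reduced: when $y_u$ is revealed, we drop the members having an entry
$(u,v)$ with $v\neq y_u$, and remove the entry $(u,y_u)$ from the others.
Denote by $m(S)$ the current number of members with support $S$, and define the
\emph{link} of a pattern $U$ by
$$Y(U)=\sum_{A\in\cF,\ A\supseteq U}P(A\setminus U).$$
In particular, $Y(\emptyset)$ is the conditional expectation of the number of
members that occur.

Let $t\geq1$. A pair $(\alpha,\beta)$ is \emph{$t$-admissible} if
$(a+b)^t\leq(1+\alpha)a^t+\beta b^t$ for all $a,b\geq0$; this forces
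$\beta\geq1$. The pair $(2^{t-1}-1,2^{t-1})$ is admissible by convexity. The
pair $((2t+1)^t,2)$ is admissible too (compare $a$ with $b/(2t)$). Every
$\alpha>0$, and likewise every $\beta>1$, belongs to an admissible pair.

\begin{proposition}\label{p3}
Let $(\alpha_u,\beta_u)$, $u\in V$, be $t$-admissible pairs and let
$$\Psi(\cF)=\sum_S m(S)^t\prod_{u\in S}\frac{\beta_u}{q_u},\qquad
\Pi=\prod_{u\ \mathrm{revealed}}\Bigl(1+\frac{\alpha_u}{q_u}\Bigr).$$
Then $\Psi(\cF)/\Pi$ is a supermartingale for every exposure. Deleting a
subfamily $\mathcal C$ decreases $\Psi(\cF)$ by at least $\Psi(\mathcal C)$.
\end{proposition}
Proof. Suppose that $u$ is revealed next and $u\notin S$. Let $a=m(S)$ and
$b=m(S\cup\{u\})=\sum_vb_v$, where $b_v$ counts the members containing $(u,v)$.
The new value of $m(S)$ is $a+b_{y_u}$. The function $b\mapsto(a+b)^t-a^t$ is
superadditive, so
$$\E(a+b_{y_u})^t\leq a^t+\frac{(a+b)^t-a^t}{q_u}
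\leq\Bigl(1+\frac{\alpha_u}{q_u}\Bigr)a^t+\frac{\beta_u}{q_u}b^t .$$
Summation over $S$ gives the first claim. The second follows from
$(a+b)^t\geq a^t+b^t$. $\square$

\medskip
In the rest of this section $D$ and $\zeta$ are positive constants, $k$ is
large in terms of all constants, and $s=D\ln k$. We assume that $|V|\leq k^2$,
$q_u\leq k^2$, $\sum_{u\in V}q_u^{-1}\leq s$, and that the members of all
families have at most $s$ entries. We also assume that the exposure is
\emph{sparse}: the revealed cells always satisfy
$\sum q_u^{-1}\leq k^{-\zeta}$. Denote by $R$ the pattern formed by all
revealed entries at the end.

\begin{proposition}\label{p4}
Let $K$ and $\delta$ be positive constants and let $\cS$ be a set of patterns
with at most $k^K$ members on each support. With probability at least
$1-\exp(-\ln^{1.7}k)$, every $W\subseteq R$ with $|W|\leq s$ contains at most
$k^\delta$ members of $\cS$.
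\end{proposition}
Proof. First let $\mathcal U$ be a family with at most one member on each
support, and let $X$ be the number of its members contained in $R$. Use
Proposition \ref{p3} with $t=\lfloor\ln^{0.9}k\rfloor$,
$\alpha_u=(2t+1)^t=k^{o(1)}$ and $\beta_u=2$. By sparseness $\Pi\leq2$, and
initially $\Psi\leq k^{2D}$. Since $X$ is the final value of $m(\emptyset)$, we
get $\E X^t\leq2k^{2D}$ and
\begin{equation}\label{e2}
\Pr(X\geq k^{\delta/2})\leq\exp(-\ln^{1.8}k).
\end{equation}

Put $b=\exp(\sqrt{\ln k})$. For $U\in\cS$ and $\kappa\subseteq U$ let
$f(\kappa)$ be the number of members of $\cS$ that have support $F(U)$ and
contain $\kappa$. Choose $\kappa\subseteq U$ minimizing $f(\kappa)b^{|\kappa|}$
and call it the \emph{key} of $U$. Then $|\kappa|\leq K\sqrt{\ln k}$, and
$f(\kappa\cup\{w\})\geq f(\kappa)/b$ for every entry $w\in U$. Therefore, among
the members with a given support and a given key, each cell takes at most $b$
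values.

Mark every entry with probability $\rho=1/(4sb)$, independently of everything
else. Let $\mathcal U_\kappa$ consist of those fully marked members with key
$\kappa$ that share their support with no other fully marked member with key
$\kappa$. There are $\exp(O(\ln^{1.5}k))$ possible keys. By (\ref{e2}), the
probability that $R$ contains $k^{\delta/2}$ members of some
$\mathcal U_\kappa$ is at most $\exp(O(\ln^{1.5}k)-\ln^{1.8}k)$.

Suppose that $W\subseteq R$, $|W|\leq s$, contains more than $k^\delta$ members
of $\cS$. Only $k^{o(1)}$ keys lie in $W$, so at least $2k^{\delta/2}$ of these
members have the same key $\kappa$. All entries of $W$ are marked with
probability at least $\rho^s=\exp(-O(\ln^{1.5}k))$. Given this, such a member
can be missing from $\mathcal U_\kappa$ only if one of at most $sb$ entries
outside $W$ is marked, which has probability at most $1/4$. Hence, with
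probability at least $\rho^s/2$ over the marks, $R$ contains $k^{\delta/2}$
members of $\mathcal U_\kappa$. Comparing the two estimates, we obtain the
statement. $\square$

\medskip
The next proposition says that a sparse exposure cannot make a link much larger
than the initial links, however the revealed cells are chosen.

\begin{proposition}\label{p5}
Let $K_0$ and $\delta$ be positive constants and $1\leq\theta\leq k$. Suppose
that initially $Y(U)\leq\theta$ for all $U$, including $U=\emptyset$, and
$\sum_Sm(S)^2P(S)\leq k^D$. Then at the end $Y(\emptyset)\leq\theta k^\delta$
with probability at least $1-k^{-K_0}$.
\end{proposition}
Proof. In this proof $\cF$, $m$ and $Y$ refer to the initial moment. Let $z(A)$
be the conditional probability, at the end, that $A$ occurs. We have to bound
$\sum_{A\in\cF}z(A)$. Call a subfamily \emph{negligible} if its total weight is
at most $k^{-K_0-1}$. By Markov's inequality, it contributes more than $1$ to
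our sum with probability at most $k^{-K_0-1}$.

The members on supports with $m(S)>k^{D+K_0+1}$ form a negligible subfamily,
and we delete them from $\cF$. Put $\cS_K=\{U:Y(U)\geq k^{-K}\}$. For every set
$J$ of cells
$$\sum_{F(U)=J}Y(U)=\sum_{S\supseteq J}m(S)P(S\setminus J)\leq k^{2D+K_0+1},$$
so Proposition \ref{p4} applies to $\cS_K$ for every constant $K$. Since a
member of $\cF$ has at most $2^s\leq k^D$ subsets, for every pattern $U_0$
\begin{equation}\label{e3}
\sum_{U\in\cS_K,\ U\supseteq U_0}P(U\setminus U_0)
\leq k^K\sum_{U\supseteq U_0}P(U\setminus U_0)Y(U)\leq k^{K+D}Y(U_0).
\end{equation}

Fix $K=K_0+D+2$ and $K'=2K+3D+K_0+3$. Call $A\in\cF$ \emph{regular} if any two
members $U,U'$ of $\cS_K$ contained in $A$ satisfy $U\cap U'\in\cS_{K'}$. The
members containing both $U$ and $U'$ have total weight at most
$\theta P(U')P(U\setminus U')$. Sum this over $U'\in\cS_K$, over the subsets
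$U_0=U\cap U'$ of $U'$ that are not in $\cS_{K'}$, and over $U$. Using
(\ref{e3}) twice, we see that the irregular members have total weight at most
$\theta\cdot k^{K+D}\theta\cdot k^D\cdot k^{K+D-K'}\leq k^{-K_0-1}$. So they
are negligible.

Put $h=2+\lceil4(K_0+1)/\delta\rceil$. Call a pattern \emph{tame} if it
contains at most $k^{\delta_1}$ members of $\cS_{K'}$, where $\delta_1>0$ is a
small constant. We claim that a regular $A$ contains at most $k^{\delta/(4h)}$
tame members of $\cS_K$. Let $p\geq2$ be an integer. Choose such members
$U^1,U^2,\dots$ as long as possible so that each has more than $s/p$ entries
outside the previous ones. This stops after fewer than $p$ steps. Then any tame
$U\in\cS_K$ contained in $A$ is determined by the intersections
$U\cap U^i\in\cS_{K'}$ and by at most $s/p$ further entries of $A$. There are
at most $k^{\delta_1p}(ep)^{s/p}$ possibilities. The claim follows if we choose
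$p$ large and then $\delta_1$ small.

Let $A_1,\dots,A_l\in\cF$ and $U_j\subseteq A_j$. Let $\mathcal E$ be the event
that $U_j=A_j\cap R\cap(A_1\cup\dots\cup A_{j-1})$ for all $j$. Then
\begin{equation}\label{e4}
\E\bigl[z(A_1)\cdots z(A_l)\mathbf 1_{\mathcal E}\bigr]
\leq\prod_{j=1}^lP(A_j\setminus U_j).
\end{equation}
Indeed, take the product of the current conditional probabilities of the
patterns $A_j\setminus U_j$, and replace it by zero as soon as a cell common to
two of them is revealed. This is a supermartingale. If $\mathcal E$ holds and
all $z(A_j)$ are positive, it is never replaced by zero and ends at
$z(A_1)\cdots z(A_l)$.

Let $\Sigma_1$ be the sum of $z(A)z(A')$ over all pairs with
$A\cap A'\cap R\notin\cS_K$. By (\ref{e4}),
$$\E\Sigma_1\leq\sum_AP(A)\sum_{U\subseteq A,\ U\notin\cS_K}Y(U)
\leq\theta k^{D-K}\leq k^{-K_0-1}.$$
Let $\Sigma_2$ be the sum of $z(A_1)\cdots z(A_h)$ over all tuples of regular
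members such that $A_i\cap A_j\cap R$ is a tame member of $\cS_K$ whenever
$i<j$. By the claim, given $A_1,\dots,A_{j-1}$ there are at most $k^{\delta/4}$
possibilities for the union $U_j$ of these intersections. Apply (\ref{e4}) and
sum over $A_h,U_h,A_{h-1},U_{h-1},\dots$ in this order. We obtain
$\E\Sigma_2\leq(\theta k^{\delta/4})^h$.

Thus, outside an event of probability $5k^{-K_0-1}$, both negligible
subfamilies contribute at most $1$, $\Sigma_1\leq1$,
$\Sigma_2\leq(\theta k^{\delta/2})^h$, and, by Proposition \ref{p4}, all
subsets of $R$ with at most $s$ entries are tame. Then the sum $Z$ of $z(A)$
over the regular members satisfies
$Z^h\leq(\theta k^{\delta/2})^h+h^2Z^{h-2}$. Hence
$Z+2\leq\theta k^\delta$. $\square$

\section{Uncovered vertices}

Suppose that $\liminf q_i/i>c_0$. Decreasing the $q_i$, we may assume that
$q_i\leq2i$ for all $i$ and $q_i=\lceil ci\rceil$ for large $i$, where
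$c_0<c<2$. By the definition of $c_0$, there is $t>c/(c-1)$ with $2^t-1<ct$.
Choose $\eps>0$ such that
\begin{equation}\label{e5}
t-\frac tc>1+4\eps(t+1),\qquad t-\frac{2^t-1}c>4\eps(t+1)+5\eps,\qquad
5\eps<1-\frac1c,
\end{equation}
and put $r=\lceil2/\eps\rceil$. Next we choose a small $\eta>0$, a large $K$
and a large $C$, in this order. Implied constants do not depend on $C$. Let
$\mathcal A$ be a set of pairwise non-parallel faces of $Q^n$ with no support
contained in $[C]$. We say that an event holds \emph{with high probability} if
its probability tends to $1$ as $C\to\infty$, uniformly in $n$ and
$\mathcal A$.

Consider a table of cells $u=(i,l)$ with columns $i\in[n]$ and rows
$l\in\{0,\dots,r\}$, where $q_u=q_i$. We fill it at random. The uncovered
vertex will take one value from every column, usually the value in row $0$. To
find it, we ban every pattern whose link becomes too large. The inequalities
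(\ref{e5}) guarantee that the banned patterns are rare enough to be avoided by
changing a few rows.

A \emph{lift} of a face $a\in\mathcal A$ is a pattern
$\{((i,l_i),a_i):i\in F(a)\}$ with arbitrary rows $l_i$. If $k=\max F(a)$ then
the part of a lift in the columns $i<k$ is called a \emph{$k$-stem}. Here
$k>C$. Since the faces are non-parallel, different $k$-stems have different
supports. Let $V_k$ be the set of cells in the columns $i<k$, so that
$\sum_{u\in V_k}q_u^{-1}\leq(r+1)\ln k$. For a given $k$, a column $i$ is
\emph{late} if $k^\eta<i<k$, and a cell is \emph{spare} if it lies in a late
column and a nonzero row. Put
$$s_k=(3r+5)\ln k,\qquad\theta_k=k^{1-4\eps}.$$
Initially the family $\cF_k$ consists of all $k$-stems with at most $s_k$
entries and at most $K$ spare cells; it is empty for $k\leq C$. We write $m_k$
and $Y_k$ for its current multiplicities and links.

We now define an exposure that reveals whole columns and issues \emph{bans}. A
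ban is a nonempty pattern on currently hidden cells. The \emph{load} of a
column is the total weight of the bans issued so far that meet it. A hidden
column $i$ is \emph{overloaded} if its load is at least $i^{-\eps}$. To
\emph{open} a hidden column $k$ means the following. For every current member
$A$ of $\cF_k$, coming from a face $a$, and for every row $l$, we ban
$A\cup\{((k,l),a_k)\}$. Then we reveal the column. These bans have total weight
$(r+1)Y_k(\emptyset)/q_k$.

The procedure has rounds $j=1,\dots,n$. Round $j$ consists of three steps.
\begin{enumerate}
\item For every $k$ with $\lceil k^\eta\rceil=j$, delete from $\cF_k$ all
members on supports $S$ with $m_k(S)>k^\eps$.
\item Open column $j$ if it is hidden.
\item Repeat the following as long as possible. If there are overloaded
columns, open the least of them. Otherwise take a hidden column
$k\leq j^{1/\eta}$ and a nonempty pattern $T$ with $Y_k(T)>\theta_k$, ban $T$,
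and delete from $\cF_k$ all members containing $T$. We call $T$ a \emph{link
ban}.
\end{enumerate}
The procedure \emph{fails}, and stops, in two cases.
\begin{itemize}
\item[(A)] It is about to open a column $k$ with $Y_k(\emptyset)>k^{1-2\eps}$.
\item[(B)] For some power of two $N$, the total weight of the link bans issued
in the rounds $N/2<j\leq N$ has exceeded $N^{1-4\eps}$.
\end{itemize}

\begin{proposition}\label{p6}
{\rm(a)} The columns opened and the bans issued in round $j$ lie between $j$
and $j^{1/\eta}$, and these bans have $O(\ln j)$ entries. There are no bans in
the rounds $j\leq C^\eta$.

{\rm(b)} The load of column $i$ never exceeds $2i^{-\eps}$.

{\rm(c)} Throughout round $j$, the revealed columns $i>j$ satisfy
$\sum q_i^{-1}\leq j^{-2\eps}$.
\end{proposition}
Proof. (a) A ban coming from $\cF_k$ lies in the columns $i\leq k$ and has at
most $s_k+1$ entries, and a column opened in step 3 has positive load. By
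induction, all bans in round $j$ come from families $\cF_k$ with
$C<k\leq j^{1/\eta}$.

(b) Step 2 loads only column $j$, link bans are issued only when no column is
overloaded, and opening the least overloaded column loads no greater column.
So column $i$ gains load only when it is not overloaded or when it is being
opened. A link ban adds at most $1/q_i$ to its load. Opening a column $k\geq i$
adds at most $(r+1)k^{-2\eps}\leq(r+1)i^{-2\eps}$. By (a), we may assume that
$i>C^\eta$ is large, and (b) follows.

(c) Let $j>C^\eta$ and let $H$ be the set of columns opened in step 3 so far.
They were overloaded by link bans, of total weight $O(j^{1-4\eps})$, and by
openings of other columns of $H$. Hence
$$\sum_{i\in H}i^{-\eps}\leq O(j^{1-4\eps}\ln j)
+\sum_{k\in H,\ k>C}s_k(r+1)k^{-2\eps}.$$
The last sum is at most half of the left side. Therefore
$\sum_{i\in H,\,i>j}q_i^{-1}\leq j^{\eps-1}O(j^{1-4\eps}\ln j)
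\leq j^{-2\eps}$. $\square$

\begin{proposition}\label{p7}
With high probability the procedure does not fail, no $k$-stem with more than
$s_k$ entries occurs, and no stem deleted in step 1 occurs.
\end{proposition}
Proof. \emph{Long stems.} The $k$-stems with more than $s_k$ entries have total
weight at most $e^{-s_k}\prod_{u\in V_k}(1+e/q_u)\leq k^{-2}$. This is summable
over $k>C$.

\emph{Step 1.} Apply Proposition \ref{p3} to $\cF_k$, up to the start of round
$\lceil k^\eta\rceil$, with the exponent $p=\lceil5/\eps\rceil+1$. Use the pair
$(2^{p-1}-1,2^{p-1})$ in the columns $i\leq k^\eta$ and the pair $((2p+1)^p,2)$
in the other columns. By Proposition \ref{p6}(c), the latter contribute $O(1)$
to $\Pi$. The spare cells contribute a factor $(\ln k)^{O(1)}$ to the initial
value of $\Psi$, because a member has at most $K$ of them. So for small $\eta$
$$\E\sum_Sm_k(S)^pP(S)\leq k^{\eta(r+1)2^p+2/c+o(1)}\leq k^3 .$$
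The expected number of deleted stems that occur is thus at most
$k^{3-\eps(p-1)}\leq k^{-2}$. Note that after the deletion (\ref{e5}) gives
\begin{equation}\label{e6}
Y_k(U)\leq k^{\eps+1/c+o(1)}\leq\theta_k\quad
\mbox{for all $U$, including $U=\emptyset$.}
\end{equation}

\emph{Case} (B). Fix $N>C^\eta$ and $k>C$ with $N/2<k\leq N^{1/\eta}$. Apply
Proposition \ref{p3} to $\cF_k$, up to the end of round $N$, with the exponent
$t$. Use an admissible pair with $\alpha=\eps/r$ in the spare cells, one with
$\beta=1+\eps$ in the cells $(i,0)$ with $i>N$, and $(2^{t-1}-1,2^{t-1})$ in
all other cells. Let $\Psi_0$ be the initial value of $\Psi$ and let $\Pi_0$ be
the greatest possible value of $\Pi$. We estimate $\Pi_0\Psi_0$, up to constant
factors. The cells $(i,0)$ with $i\leq N$ contribute $N^{(2^t-1)/c}$. By
Proposition \ref{p6}(c), those with $i>N$ contribute $(k/N)^{(1+\eps)/c}$. The
spare cells contribute at most $k^\eps(\ln k)^{O(1)}$, and the remaining cells
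at most $k^{\eta r2^t}$. Hence for small $\eta$
$$\Pi_0\Psi_0\leq N^{(2^t-1)/c}(k/N)^{1/c}k^{3\eps}.$$

Let $T$ be a link ban coming from $\cF_k$ in a round $N/2<j\leq N$, and let
$\mathcal C$ be the subfamily deleted with it. Its members lie in late columns
$i>N/2$ and have at most $K$ spare cells. All such supports together have
weight $G\leq(k/N)^{1/c}k^{o(1)}$. By H\"older's inequality,
$$\theta_k^tP(T)\leq P(T)Y_k(T)^t
\leq G^{t-1}\sum_Sm_{\mathcal C}(S)^tP(S)\leq G^{t-1}\Psi(\mathcal C),$$
where $m_{\mathcal C}$ counts the members of $\mathcal C$. By Proposition
\ref{p3}, the expected sum of $\Psi(\mathcal C)$ over all these deletions is at
most $\Pi_0\Psi_0$. Therefore the expected weight of all link bans in the
rounds $N/2<j\leq N$ is at most
$$\sum_{k>N/2}k^{-t+4\eps(t+1)}(k/N)^{t/c}N^{(2^t-1)/c}=O(N^{1-5\eps}),$$
where we used the first two inequalities in (\ref{e5}). Case (B) happens for
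this $N$ with probability $O(N^{-\eps})$, which is summable over the powers of
two greater than $C^\eta$.

\emph{Case} (A). Fix $k>C$. By Proposition \ref{p6}(a), column $k$ is not
opened before round $\lceil k^\eta\rceil$. Consider a round $j\geq k^\eta$,
just after step 1, at which column $k$ is still hidden. We have
$Y_k(U)\leq\theta_k$ for all nonempty $U$, either by (\ref{e6}) or because
step 3 of the previous round has ended. Proposition \ref{p3} with the exponent
$2$ and the pair $(1,2)$ shows that $\sum_Sm_k(S)^2P(S)\leq k^{3r+7}$ outside
an event of probability $k^{-4}$. By Proposition \ref{p6}(c), the exposure in
round $j$ is sparse with $\zeta=\eta\eps$.

For an entry $w=(u,v)$ with hidden $u\in V_k$, apply Proposition \ref{p5} with
$D=3r+9$, $K_0=7$ and $\delta=\eps$ to the family
$\{A\setminus\{w\}:w\in A\in\cF_k\}$ and to the exposure in round $j$, stopped
before $u$ is revealed. Deletions only decrease links. There are at most $k$
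rounds and $O(k^2)$ entries to consider. So, outside an event of probability
$O(k^{-3})$, whenever a cell $u\in V_k$ is about to be revealed in a round
$j\geq k^\eta$ while column $k$ is hidden, we have
\begin{equation}\label{e7}
Y_k(\{(u,v)\})\leq k^{1-3\eps}\quad\mbox{for all }v.
\end{equation}

Put $M=\sum_{A\in\cF_k}(1+1/s_k)^{|A|}P(A)$, so that
$Y_k(\emptyset)\leq M\leq eY_k(\emptyset)$. Revealing $u$ changes $M$ by
$M_{y_u}-(1+1/s_k)\E M_{y_u}$, where $M_v\leq eY_k(\{(u,v)\})$ is the new
contribution of the members containing $(u,v)$ in the case $y_u=v$. Let
$\tau=(es_kk^{1-3\eps})^{-1}$. Under (\ref{e7}) we have $\tau M_v\leq1/s_k$,
and hence $\E\exp(\tau M_{y_u})\leq1+(1+1/s_k)\tau\E M_{y_u}$. Thus
$\exp(\tau M)$ is a supermartingale from step 1 of round $\lceil k^\eta\rceil$
until (\ref{e7}) is violated or column $k$ is opened. By (\ref{e6}), at the
start $M\leq e\theta_k$. With probability at least $1-k^{-3}$ it stays below
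$e\theta_k+3\tau^{-1}\ln k<k^{1-2\eps}$. So case (A) happens for this $k$ with
probability $O(k^{-3})$. $\square$

\medskip
Among the bans that occur, choose a maximal set $\mathcal T$ with pairwise
disjoint supports, and \emph{erase} all cells of its members. Then every ban
that occurs has an erased cell.

\begin{proposition}\label{p8}
If $K$ is large enough then the following holds with high probability. Every
column has a cell that is not erased. If a $k$-stem with at most $s_k$ entries
occurs and has no erased cells, then at most $K$ of its late columns contain
erased cells.
\end{proposition}
Proof. Fix a pattern $A$ and a set $J$ of columns, and put
$\ell=\sum_{i\in J}2i^{-\eps}$. Let $X_p$ be zero if $A$ does not occur.
Otherwise let $X_p$ be the number of sets of $p$ occurring bans that meet $J$
and whose supports are disjoint from each other and from $F(A)$. Then
\begin{equation}\label{e8}
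\E X_p\leq P(A)\ell^p .
\end{equation}
Indeed, condition on the moment when the last ban $T$ of such a set is issued.
Its cells are hidden, so it occurs with probability $P(T)$ independently of $A$
and of the other $p-1$ bans. In the expectation we may therefore replace the
indicator of $T$ by $P(T)$. These weights add up to at most $\ell$ by
Proposition \ref{p6}(b), whence $\E X_p\leq\ell\,\E X_{p-1}$.

A ban has at most one cell in each column. By (\ref{e8}) with $A=\emptyset$,
column $i$ is completely erased with probability at most
$(2i^{-\eps})^{r+1}=O(i^{-2})$. Only the columns $i>C^\eta$ meet bans, so the
first statement follows.

Fix $k>C$ and let $K=ph$, where $p$ and $h$ are large integers. If a stem $A$
violates the second statement, then its support is disjoint from those of the
members of $\mathcal T$, and either $p$ of these members meet late columns of
$A$, or one of them meets $h$ late columns of $A$. All $k$-stems together have
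weight at most $k^{r+1}$. By (\ref{e8}), the first possibility has probability
at most $k^{r+1}(2s_kk^{-\eta\eps})^p\leq k^{-3}$.

For a set $J$ of $h$ late columns put $q_J=\prod_{i\in J}q_i$. Let $Z_J$ be the
number of $k$-stems that meet all columns of $J$ and whose part outside $J$
occurs. Splitting these stems according to their rows in $J$ and using
Proposition \ref{p3} with the pair $(1,2)$, we get
$\E Z_J^2\leq(r+1)^{2h}k^{3r+3}$. By Doob's inequality, the probability that
for some $J$ the conditional expectation of $Z_J$ ever exceeds $q_J^{3/4}$ is
at most
$$(r+1)^{2h}k^{3r+3}\sum_Jq_J^{-3/2}
\leq(r+1)^{2h}k^{3r+3}(3k^{-\eta/2})^h\leq k^{-3}.$$
Suppose that a ban $T$ meeting all columns of $J$ is issued at a moment when
this conditional expectation is at most $q_J^{3/4}$. The columns of $J$ are
hidden. So the conditional probability that $T$ occurs together with a $k$-stem
that meets all columns of $J$ and avoids $F(T)$ is at most
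$P(T)q_J^{-1/4}\leq P(T)k^{-\eta h/4}$. By Proposition \ref{p6}, the bans
meeting late columns have total weight at most $2k$ and $O(\ln k)$ entries
each. Hence the second possibility has probability at most
$k^{-3}+2k\cdot O(\ln k)^hk^{-\eta h/4}\leq2k^{-3}$. It remains to sum over
$k>C$. $\square$

\begin{theorem}\label{th2}
If $\liminf q_i/i>c_0$ then there is $C$ such that every covering of any box
$Q^n$ by pairwise non-parallel faces contains a face with support in $[C]$.
\end{theorem}
Proof. Let $C$ be large and let $\mathcal A$ be as above. Fix a table for which
the conclusions of Propositions \ref{p7} and \ref{p8} hold. In every column $i$
take the cell with the least row among those not erased, and let $x_i$ be its
value.

Suppose that $x$ lies in a face $a\in\mathcal A$, and let $k=\max F(a)$. The
lift of $a$ to the chosen cells occurs and has no erased cells. By Proposition
\ref{p7}, its stem $A$ has at most $s_k$ entries. Every spare cell of $A$ lies
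in a late column whose cell in row $0$ is erased. By Proposition \ref{p8},
there are at most $K$ such cells. Thus $A$ initially belongs to $\cF_k$. Since
$A$ occurs, it is neither dropped nor deleted in step 1. So either it is
deleted together with a link ban contained in it, or it is still in $\cF_k$
when column $k$ is opened. In both cases the lift contains a ban. This ban
occurs and therefore has an erased cell, which is a contradiction.
Consequently, $\mathcal A$ does not cover $x$. $\square$

\section{Colorings of hypergraphs}

Let $G$ be a hypergraph on the vertex set $[n]$ without multiple edges, and let
vertex $i$ have the colors $1,\dots,q_i$. A coloring of $G$ is a vertex of
$Q^n$, and a forbidden coloring of an edge is a face whose support is this
edge. This is the correspondence used in \cite{P} for the DP-colorings of
Bernshteyn and Kostochka \cite{BK}. We call $G$ \emph{$M$-conflict colorable}
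if, whenever at most $M$ colorings are forbidden on each edge, some coloring of
$G$ avoids all of them. The threshold turns out to be independent of $M$.

\begin{corollary}
Let $M\geq1$. If $\liminf q_i/i>c_0$ then there is $C$ such that every
hypergraph with no edge inside $[C]$ is $M$-conflict colorable. If
$\limsup q_i/i<c_0$ then there is no such $C$.
\end{corollary}
Proof. The second statement is Theorem \ref{th1}. For the first, note that the
layers $\{**\}$ and $\{1*,\ *1,\ 22\}$ form a $2$-system for $[2]^2$. By
Proposition \ref{p1}, some box $[2]^b$ has an $M$-system. For every edge,
prefix its $\nu$th forbidden face by each face of the $\nu$th layer. We obtain
pairwise non-parallel faces of $[2]^b\times Q^n$. Apply Theorem \ref{th2} to
the sequence $2,\dots,2,q_1,q_2,\dots$. The last $n$ coordinates of an
uncovered vertex give the required coloring. $\square$

\medskip
Forbidding one coloring on each edge leads to the unary families of \cite{BK}
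and, for graphs, to the single-conflict colorings of Dvo\v{r}\'ak, Esperet,
Kang and Ozeki \cite{DEKO}. In those papers all vertices have the same number
of colors. Our results do not decide the critical case $q_i/i\to c_0$.

\end{document}
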